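\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in,footskip=.5in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm2}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{sett}[thm]{Setting}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\msf}[1]{{\mathsf{#1}}}
\newcommand{\ov}[1]{{\overline{#1}}}
\newcommand{\Qla}{{\overline{\mathbb{Q}}_\ell}}
\newcommand{\FS}{{\mathrm{FS}}}
\newcommand{\GM}{{\mathrm{GM}}}
\newcommand{\CM}{{\mathrm{CM}}}
\newcommand{\BdRp}{B^+_{\mathrm{dR}}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Lie}{Lie}
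\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\title{Lang torsors around unramified CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Takaya's theorem that supercuspidal representations obtained by Yu's construction from an unramified CM point occur in the middle cohomology of local Shimura varieties. The main observation is that positive depth is depth zero for another smooth integral model. One approximation lemma on the Fargues-Fontaine curve then yields special affinoids at all depths, with Lang torsors as reductions. We compute the cohomology of such a torsor without writing its equation, by pairing it with the opposite torsor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
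\tableofcontents

\section*{Introduction}

\subsection{Main results}

Fix a connected reductive group $G$ over a finite extension $F$ of $\bb{Q}_p$. Yu's construction \cite{Yu01} produces supercuspidal representations of $G(F)$ and of its inner forms from representations of twisted Levi subgroups. The Hecke operators of Fargues-Scholze \cite{FS24}, which are computed by local Shimura varieties, carry representations from one inner form to another. Takaya \cite{Tak26a} proved that the two operations are compatible at unramified CM points. The purpose of this paper is to give a simpler proof.

The input is a triple $(M,\mu,x)$. Here $M\subset G$ is an unramified elliptic twisted Levi subgroup, $x\in\cl{B}(M,F)$ is hyperspecial for $G$, and $\mu$ is a cocharacter of $Z=Z_M^\circ$ whose Galois conjugates have common centralizer $M$. Let $E$ be the field of definition of $\mu$, and put $b=\mu(\varpi)$ for a uniformizer $\varpi$ of $F$. Then $M$ is also a subgroup of the inner form $G_b$, and $x$ gives a point $x_b\in\cl{B}(G_b,F)\subset\cl{B}(G,\breve F)$. We assume that the triple has \emph{length zero}, meaning that $x$ is a vertex of the facet of $x_b$ in $\cl{B}(G,\breve F)$. For split $G$, every minuscule conjugacy class of cocharacters arises in this way \cite[Section 2.4]{Tak26a}.

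A generic representation $\rho$ of $M(F)_x$ of depth $n\geq 0$ gives irreducible supercuspidal representations $\pi$ of $G(F)$ and $\pi_b$ of $G_b(F)$. The hypotheses on $\rho$ are listed in Setting \ref{sett:rho}. They hold for all the $(G,G_b,M)$-supergeneric representations of \cite{Tak26a}.

\begin{thm2}[{\cite[Theorem 1, Corollary 7.3]{Tak26a}}]\label{thm:main}
There are a smooth character $\xi_E$ of $W_E$ and a $G_b(F)\times W_E$-equivariant injection
\[
\pi_b\boxtimes\xi_E\hookrightarrow H^0(i_b^*T_{-\mu}i_{1!}(\pi)).
\]
Consequently $\varphi^\FS_\pi=\varphi^\FS_{\pi_b}$.
\end{thm2}

No condition on the residue field is imposed. Fargues-Scholze parameters of Yu's representations are also studied by Cotner-Feng \cite{CF26} through Tate cohomology. For the assertion about the degree, the only earlier proof that we know is Takaya's.

We deduce Theorem \ref{thm:main} from a geometric statement which has the same form at every depth. Let $\cl{M}_\infty$ be the local Shimura variety at infinite level over $\bb{C}_p$. For each $n\geq0$ we define a smooth $O_F$-model $\cl{H}_n$, of $G$ if $n$ is even and of $G_b$ if $n$ is odd. Let $\msf{H}_n$ be its special fiber, and let $\msf{U}\subset\msf{H}_{n,\ov{k}}$ be the vector group on which $(-1)^n\mu$ has weight $-1$.

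\begin{thm2}[Theorem \ref{thm:affinoid}]\label{thm:geom}
The quotient of $\cl{M}_\infty$ by $\Ker(\cl{H}_n(O_F)\to\msf{H}_n(k))$ contains an open affinoid with good reduction, whose reduction is
\[
\msf{W}=\{w\in\msf{H}_{n,\ov{k}}\mid w\sigma(w)^{-1}\in\msf{U}\}.
\]
\end{thm2}

We also recover the finer statement \cite[Theorem 7.1]{Tak26a} on special open balls at hyperspecial level (Theorem \ref{thm:balls}), although Theorem \ref{thm:main} no longer depends on it.

\subsection{Comparison with earlier work}

Special affinoids go back to Yoshida \cite{Yos10} and Boyarchenko-Weinstein \cite{BW16}. The use of the map $H_c^*\to H^*$ to show that their classes survive in the ambient space is due to Mieda \cite{Mie16} and Tsushima \cite{Tsu16}. We keep this strategy. From Takaya we take the length-zero condition, the cocharacter $\lambda$, the level groups, and the idea in \cite{Tak25} of lifting a Lang torsor before mapping it to the tower.

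The proof in \cite{Tak26a} starts from the universal deformation of a prismatic display and from the depth-zero theory of \cite{Tak25}. It controls level structures and the action of $G_b(F)$ by estimating Teichm\"uller coefficients. It then treats the reduction separately for $n$ even, $n\geq3$ odd and $n=1$, with the cohomology computations of \cite{Tak26b} as input. We replace these steps by the following three.

\begin{enumerate}
\item We divide a point of $\cl{M}_\infty$ by the CM point and ask that the quotient lie in $\cl{H}_n$ for one Gauss valuation. Both groups then act by multiplication, as at infinite level in \cite{BW16}. The only approximation argument is Lemma \ref{lem:approx}, a variant for smooth group schemes of the argument by which Kedlaya-Liu \cite[Section 7]{KL15} prove that the \'etale locus is open.
\item The duality $g\mapsto g^{-1}$ of Faltings, Fargues and Scholze-Weinstein \cite[Corollary 23.3.2]{SW20} exchanges the two parities. Thus for odd $n$ our affinoid has finite level in the dual tower, whereas that of \cite[Theorem 2]{Tak26a} has finite level in the original one.
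\item As in the proof of the orthogonality relations in \cite[Section 6]{DL76}, we form the quotient $(\msf{W}\times\msf{W}')/\msf{H}_n(k)$. For the opposite variety $\msf{W}'$, it is the Artin-Schreier cover given by a bilinear pairing. This yields irreducibility, the degree and the equality $H_c^*=H^*$ at once. A central element without fixed vectors, used much as very regular elements are in \cite{BW16}, takes care of small residue fields.
\end{enumerate}

No result of \cite{Tak25} or \cite{Tak26a} enters our proofs. From \cite{Tak26b} we need only what is required to state Theorem \ref{thm:main}, namely the definition of $\pi$ and $\pi_b$ and their irreducibility. We do not treat the results of \cite{Tak26a} on canonical subgroups, which are independent of Theorem \ref{thm:main}.

\subsection*{The structure of the paper}

Section \ref{sec:models} defines $\cl{H}_n$ and the representations. Section \ref{sec:affinoid} constructs the affinoids, and Section \ref{sec:coh} computes the cohomology of their reductions. Theorem \ref{thm:main} is deduced in Section \ref{sec:hecke}. Section \ref{sec:balls} is the complement on special open balls.

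\subsection*{Notation}

The residue field $k$ of $F$ has $q$ elements, $\breve F$ is the completed maximal unramified extension, and $\sigma$ is the Frobenius. We put $C=\bb{C}_p$ and choose $\varpi^\flat\in C^\flat$ with $(\varpi^\flat)^\sharp=\varpi$. Valuations $\nu$ are normalized by $\nu(\varpi)=\nu(\varpi^\flat)=1$. Coefficients are in $\Qla$ with $\ell\neq p$, and $H_?^*$ stands for either $H_c^*$ or $H^*$.

We write $\cl{G}$ for the reductive model at $x$, and use sans-serif letters for special fibers. The group $G(F)_{y,r,s}$ has depth $r$ at $y$ along $M$ and depth $s$ along the other roots. The stabilizer $M(F)_x$ is taken in the reduced building. By the Cartan decomposition and ellipticity, it equals $A_G(F)M(F)_{x,0}$, where $A_G$ is the maximal split central torus of $G$. The diagonal map $M(F)\to G(F)\times G_b(F)$ is denoted by $\Delta$.

\section{Smooth models attached to a length-zero triple}\label{sec:models}

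In this section, we construct the models $\cl{H}_n$ and describe $\pi$ and $\pi_b$ in terms of them.

\subsection{Frobenius orbits of roots}

Take an unramified maximal torus $T\subset M$ whose apartment over $\breve F$ contains $x$, and let $\Phi_M\subset\Phi$ be the roots of $M$ and $G$. We view roots as affine functions vanishing at $x$, and choose coordinates on the root groups of $\cl{G}_{O_{\breve F}}$. An element of the $\alpha$-root group with coordinate $c$ has depth $\nu(c)+\alpha(y)$ at a point $y$. The point $x_b$ lies in $x+X_*(Z)_{\bb{R}}$ and is fixed by the Frobenius $\sigma_b=\Ad(b)\circ\sigma$ of $G_b$. Let $\lambda\in X_*(Z)_{\bb{Q}}$ be the unique solution of $\lambda-q\sigma\lambda=\mu$.

\begin{lem}\label{lem:roots}
The roots with $\alpha(x_b)<0$ and those with $\alpha(x_b)>0$ define the unipotent radicals $N$ and $\ov{N}$ of opposite parabolic subgroups of $G_{\breve F}$ with Levi factor $M_{\breve F}$. Each $\sigma$-orbit in $\Phi-\Phi_M$ meets both $N$ and $\ov{N}$. If $1_N$ is the indicator function of the roots of $N$, then
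\[
\langle\alpha,\mu\rangle=1_N(\alpha)-1_N(\sigma^{-1}\alpha)\quad(\alpha\in\Phi),\qquad
0<\langle\alpha,\lambda\rangle<q^{-1}\quad(\alpha\text{ in }N).
\]
\end{lem}
\begin{proof}
Since $\sigma_b$ preserves the depth at $x_b$, we have $\langle\alpha,\mu\rangle=(\sigma^{-1}\alpha)(x_b)-\alpha(x_b)$. Hence the numbers $\alpha(x_b)$ along an orbit outside $\Phi_M$ are congruent modulo $\bb{Z}$ and not all equal. They lie in $(-1,1)$ by the length-zero condition, so they take exactly two values $s$ and $s-1$ with $0<s<1$. This proves everything except the inequality. For that, write
\[
\langle\alpha,\lambda\rangle=-\sum_{i\geq1}q^{-i}\langle\sigma^i\alpha,\mu\rangle .
\]
The nonzero values of $\langle\sigma^i\alpha,\mu\rangle$ alternate in sign, and the first is $-1$ if $\alpha$ is in $N$.
\end{proof}

In particular $\mu$ is minuscule. Put $U=G^{\mu<0}$, $U'=G^{\mu>0}$, $P=G^{\mu\geq0}$ and $d=\dim U$. Root coordinates identify the vector groups $U$ and $U'$ with their Lie algebras, and we write $\exp$ for this identification. Let $N_0$ and $\ov{N}_0$ be the centralizers of $\mu$ in $N$ and $\ov{N}$. Lemma \ref{lem:roots} gives
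\begin{equation}\label{eq:dec}
N=N_0\ltimes U',\quad \sigma(N)=N_0\ltimes U,\quad
\ov{N}=\ov{N}_0\ltimes U,\quad \sigma(\ov{N})=\ov{N}_0\ltimes U'.
\end{equation}

\subsection{The models}

For $n\geq0$, define $f_n\colon\Phi\cup\{0\}\to\bb{Z}$ by
\[
f_n=n\ \text{ on }\Phi_M\cup\{0\},\qquad f_n=\lceil n/2\rceil\ \text{ on }N,\qquad f_n=\lfloor n/2\rfloor\ \text{ on }\ov{N}.
\]
This function is concave. By \cite[Theorem 8.3]{Yu15}, the pair $(x,f_n)$ defines a smooth affine model $\cl{H}_n$ of $G_{\breve F}$ with connected fibers. For every choice of positive roots, its big cell is an open subscheme. This is the product of the $n$-th congruence model of $T$ and of the root groups with coordinates divisible by $\varpi^{f_n(\alpha)}$. For $n\geq1$ the big cell contains the whole special fiber $\msf{H}_n$. Clearly $\cl{H}_0=\cl{G}$, and $M(F)_x$ normalizes every $\cl{H}_n$.

Let $(G^{(n)},x_n)$ be $(G,x)$ for even $n$ and $(G_b,x_b)$ for odd $n$. For $\alpha\notin\Phi_M$, the $\alpha$-root group of $\cl{H}_n$ starts at depth $\delta_\alpha=f_n(\alpha)+\alpha(x_n)$ at $x_n$. By the proof of Lemma \ref{lem:roots},
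\begin{equation}\label{eq:depth}
\delta_{\sigma\alpha}=\delta_\alpha,\qquad \delta_\alpha+\delta_{-\alpha}=n,\qquad |\delta_\alpha-n/2|<1/2 .
\end{equation}
By the first equality, $\cl{H}_n$ descends to an $O_F$-model of $G^{(n)}$. We put
\[
\Gamma_n=\cl{H}_n(O_F)\subset G^{(n)}(F),\qquad \Gamma_n'=\Gamma_{n+1}M(F)_{x,n}\subset G^{(n+1)}(F).
\]
The kernel of the surjection $\Gamma_n\to\msf{H}_n(k)$, $i\mapsto\bar\imath$, is given by $f_n+1$, so it equals $\Gamma_{n+1}'$. Let $\msf{M}_n\subset\msf{H}_n$ be the special fiber of the closure of $M$. Then $\Gamma_n'/\Gamma_{n+1}=\msf{M}_n(k)$, and we write $\bar\jmath$ for the class of $j\in\Gamma_n'$. Conjugation by $M(\breve F)_{x,1}$ is trivial on $\msf{H}_n$. Thus $M(F)_x$ acts on $\msf{H}_n$ through $\msf{M}(k)$, and for $n\geq1$ the subgroup $\msf{M}_n$ is a central vector group.

\begin{conv}\label{conv:swap}
When we work at a fixed depth $n$, we write $\cl{H}=\cl{H}_n$ and $\msf{H}=\msf{H}_n$. If $n$ is odd, we also replace
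\[
(\sigma,b,\mu,\lambda,N,\ov{N})\quad\text{by}\quad(\sigma_b,b^{-1},-\mu,-\lambda,\ov{N},N),
\]
and change $U,U',P,N_0,\ov{N}_0$ accordingly. The groups $G(F)$, $G_b(F)$ and the functions $f_n$ keep their meaning. The displayed formulas of Lemma \ref{lem:roots} and \eqref{eq:dec} remain true. In both parities, $\sigma$ is now the Frobenius of $\cl{H}$, and $f_{n+1}=f_n+1_N$ on $\Phi-\Phi_M$. We write $U_{\cl{H}}$ for the closure of $U$ in $\cl{H}$ and $\msf{U}$ for its special fiber, and similarly for the other groups in \eqref{eq:dec}.
\end{conv}

The next lemma will account for the action of $G^{(n+1)}(F)$.

\begin{lem}\label{lem:conj}
Let $L/\breve F$ be a field with a real valuation extending $\nu$, and let $1\leq r\leq q$. Suppose that $s\in Z(L)$ satisfies $\nu(\alpha(s))=r\langle\alpha,\lambda\rangle$ for all $\alpha\in\Phi$.
\begin{enumerate}
\item The group $s^{-1}\cl{H}_{n+1}(O_L)s$ lies in $\cl{H}_n(O_L)$ and reduces to $1$ in $\msf{H}_n$. In particular, for $j\in\Gamma_n'$ the element $s^{-1}js$ lies in $\cl{H}_n(O_L)$ and reduces to $\bar\jmath$.
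\item If $r$ is irrational, $j\in G^{(n+1)}(F)$ and $s^{-1}js\in\cl{H}_n(O_L)$, then $j\in\Gamma_n'$.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by $s^{-1}$ fixes $M$ and lowers the valuation of the $\alpha$-coordinate by $r\langle\alpha,\lambda\rangle$. For $\alpha\notin\Phi_M$, Lemma \ref{lem:roots} gives
\[
f_{n+1}(\alpha)-1<f_n(\alpha)+r\langle\alpha,\lambda\rangle<f_{n+1}(\alpha).
\]
The right inequality proves (1), because $\cl{H}_{n+1}(O_L)$ lies in the big cell.

In (2), we claim that $s^{-1}js$ is an $O_L$-point of the big cell of $\cl{H}_n$, for an order adapted to $\ov{N}MN$. Only $n=0$ needs an argument. If a function on $\cl{G}_{O_{\breve F}}$ has weight $\chi$ for conjugation by $Z$, its value at $s^{-1}js$ is zero or has valuation in $\bb{Z}\pm r\langle\chi,\lambda\rangle$. This value is not a unit unless $\langle\chi,\lambda\rangle=0$. Hence the reduction of $s^{-1}js$ centralizes $\lambda$ and lies in $\msf{M}$, which proves the claim. The coordinates of $j$ have integral valuations, so the left inequality gives $j\in\cl{H}_{n+1}(O_{\breve F})M(\breve F)_{x,n}$. The class of $j$ in $\msf{M}_n(\ov{k})$ is $k$-rational, and therefore $j\in\Gamma_n'$.
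\end{proof}

\subsection{The representations}

Let $(I,I_b)$ be $(\Gamma_n,\Gamma_n')$ for even $n$ and $(\Gamma_n',\Gamma_n)$ for odd $n$. Put
\[
J=I\,M(F)_x\subset G(F),\qquad J_b=I_b\,M(F)_x\subset G_b(F),\qquad \cl{S}_n=(I\times I_b)\,\Delta(M(F)_x).
\]

\begin{sett}\label{sett:rho}
Let $\rho$ be an irreducible smooth representation of $M(F)_x$ of one of the following two kinds.

\emph{Depth $n=0$.} The restriction of $\rho$ to $M(F)_{x,0}$ is a Deligne-Lusztig representation $\pm R_{\msf{S}}^{\msf{M}}(\vartheta)$, where the character $\vartheta$ of the maximal torus $\msf{S}(k)$ is nonsingular for $\msf{G}$. Put
\[
\msf{Y}=\{g\in\msf{G}/\msf{N}\mid g^{-1}\sigma(g)\in\msf{N}\sigma(\msf{N})\},\qquad \tau=H_c^d(\msf{Y})\otimes_{\msf{M}(k)}\rho .
\]
We view $\tau$ as a representation of $J$ on which $A_G(F)$ acts as on $\rho$. Let $\tau_b$ be the inflation of $\rho$ to $J_b$, and let $\pi,\pi_b$ be compactly induced from $\tau,\tau_b$.

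\emph{Depth $n\geq1$.} The group $M(F)_{x,n}$ acts on $\rho$ by $\psi\circ X$. Here $\psi$ is a nontrivial character of $k$, and $X\colon\msf{M}_n\to\bb{G}_a$ is a nonzero $\msf{M}$-invariant linear form over $k$ with $X(\varpi^n d\alpha^\vee(1))\neq0$ for $\alpha\notin\Phi_M$. For $y\in\{x,x_b\}$, let $\msf{m}^\perp_{y,r}$ be the part outside $M$ of the Moy-Prasad quotient of depth $r$ of $G(F)$ or $G_b(F)$. The twisted Heisenberg-Weil representation $\kappa_x$ of $G(F)_{x,n,n/2}\rtimes M(F)_x$, and likewise $\kappa_{x_b}$, is characterized as follows (\cite[Theorem 3]{Tak26b}; see \cite{FKS23} for odd $p$). On the first factor, $\kappa_y$ is the Heisenberg representation with central character $\psi\circ X$. An element $\gamma\in M(F)_x$ acts through its action on $\msf{m}^\perp_{y,n/2}$, with trace
\begin{equation}\label{eq:kappa}
\tr(\gamma\mid\kappa_y)=(-1)^{d_\gamma}\,|(\msf{m}^\perp_{y,n/2})^\gamma|^{1/2},\qquad d_\gamma=\sum_{O=-O}c_\gamma(O).
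\end{equation}
The sum runs over the symmetric $\sigma$-orbits $O$ of weights of $Z$ in $\msf{m}^\perp_{y,n/2}\otimes\ov{k}$, and $c_\gamma(O)$ is the codimension of the $\gamma$-fixed vectors in any one weight space of $O$. Let $\pi,\pi_b$ be compactly induced from the representations $\kappa_x\otimes\rho$ of $G(F)_{x,n,n/2}M(F)_x$ and $\kappa_{x_b}\otimes\rho$ of $G_b(F)_{x_b,n,n/2}M(F)_x$.

In both cases we assume that $\pi$ and $\pi_b$ are irreducible. For supergeneric $\rho$ this is Yu's theorem in the form \cite[Theorem 4]{Tak26b}, or \cite[Lemma 3.4.20]{Kal19} if $n=0$.
\end{sett}

Suppose that $n\geq1$. By \eqref{eq:depth} for $n+1$, we have $\Gamma_n'=G^{(n+1)}(F)_{x_{n+1},n,n/2}$ and $\msf{m}^\perp_{x_{n+1},n/2}=0$. Thus $\kappa_{x_{n+1}}$ is the character $j\mapsto\psi(X(\bar\jmath))$, with $M(F)_x$ acting trivially. By \eqref{eq:depth} for $n$, the group $\Gamma_n$ contains $G^{(n)}(F)_{x_n,n,n/2}$, and $\kappa_{x_n}$ is trivial on $\Gamma'_{n+1}$. Let $\kappa$ be the induction of $\kappa_{x_n}$ to $\Gamma_n\rtimes M(F)_x$. It factors through $\msf{H}(k)\rtimes\msf{M}(k)$. Since $\delta_\alpha+\delta_{-\alpha}=n$,
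\begin{equation}\label{eq:dim}
\dim\kappa=|\msf{H}(k)/\msf{M}_n(k)|^{1/2}.
\end{equation}
Let $(\tau,\tau_b)$ be $(\kappa\otimes\rho,\kappa_{x_b}\otimes\rho)$ for even $n$ and $(\kappa_x\otimes\rho,\kappa\otimes\rho)$ for odd $n$. At every depth we now have
\[
\pi=\cInd_J^{G(F)}\tau,\qquad \pi_b=\cInd_{J_b}^{G_b(F)}\tau_b ,
\]
so $\tau$ and $\tau_b$ are irreducible.

\section{Special affinoids}\label{sec:affinoid}

In this section, we prove Theorem \ref{thm:geom} and determine the group actions on the affinoid.

\subsection{The tower and its CM point}

Let $S=\Spa(R,R^+)$ be an affinoid perfectoid space over $C$. Put $A=W_{O_F}(R^{\flat+})$. The kernel of $\theta\colon A\to R^+$ is generated by $\xi=\varpi-[\varpi^\flat]$. The Fargues-Fontaine curve is the Frobenius quotient of $Y_S=\Spa(A)-V(\varpi[\varpi^\flat])$. With $\nu$ the spectral valuation of $R^\flat$, the Gauss valuations are
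\[
\nu_r\Bigl(\sum_i[c_i]\varpi^i\Bigr)=\inf_i\,(r\nu(c_i)+i)\qquad(r>0).
\]
They define ultrametric submultiplicative norms, which are multiplicative if $R$ is a field. They are concave in $r$ and satisfy $\nu_r(\sigma f)=\nu_{qr}(f)$ and $\nu(\theta f)\geq\nu_1(f)$. See \cite[Chapitre 1]{FF18} and \cite[Section 5.1]{KL15}.

Fix a rational number $a\in(q^{-1},1)$ and an irrational number $r_0\in(1,qa)$. Let $B$ and $B_a$ be the completions of $A[1/\varpi[\varpi^\flat]]$ for $\min(\nu_a,\nu_{qa})$ and for $\nu_a$. Then $B$ is the ring of functions on the annulus $a\leq r\leq qa$ in $Y_S$. The curve is obtained by gluing its two ends, along the restriction $B\to B_a$ and $\sigma\colon B\to B_a$. The divisor $\sigma^i(\xi)=0$ lies at $r=q^{-i}$, so it meets the annulus only for $i=0$.

In $B$ and $B_a$, the superscript $\circ$ denotes the elements of valuation $\geq0$, and $\equiv$ denotes congruence modulo those of valuation $>0$. Both residue rings receive a map from $R^+/R^{\circ\circ}=A/(\varpi,[R^{\flat\circ\circ}])$. If $S$ is a geometric point, we write $L$ for the fraction field of $B$ with the valuation $\nu_{r_0}$.

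We recall the tower from \cite[Lectures 23 and 24]{SW20}, with the signs of \cite{Tak26a}. A point of $\cl{M}_\infty(S)$ is a map $g$ from $Y_S$ to $G$, meromorphic along the divisors $\sigma^i(\xi)=0$ and regular elsewhere, such that
\[
b\sigma(g)=g,\qquad g\in G(\BdRp)\mu(\xi)^{-1}G(\BdRp)\ \text{ at geometric points}.
\]
This does not depend on $R^+$. A pair $(i,j)\in G(F)\times G_b(F)$ acts by $g\mapsto jgi^{-1}$. The period map
\[
\per\colon\cl{M}_\infty\to G/P,\qquad g_1\mu(\xi)^{-1}g_2\mapsto\theta(g_1)P,
\]
is a $G(F)$-torsor over an open subspace. Its fiber over a point is the set of trivializations of the corresponding modification of the bundle $\cl{E}_b$. For open $K\subset G(F)$, the quotient $\cl{M}_K=\cl{M}_\infty/K$ is \'etale over $G/P$.

The map $g\mapsto g^{-1}$ identifies this tower with the one for $(G_b,b^{-1},-\mu)$. We extend Convention \ref{conv:swap} by replacing each point $g$ with $g^{-1}$ when $n$ is odd. In both parities, $G^{(n)}(F)$ then acts on the right, $G^{(n+1)}(F)$ acts on the left, and $\per$ is a $G^{(n)}(F)$-torsor over its image.

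The tower for the torus $Z$ is a $Z(F)$-torsor over $C$, and we fix a point $t$ of it. Explicitly, let $t_E$ be the Lubin-Tate period, which satisfies $\sigma^{[E:F]}t_E=\varpi t_E$ and has simple zeros exactly at the $\sigma^{i[E:F]}(\xi)$. One may take $t=\prod_{0\leq i<[E:F]}\sigma^i(\mu(t_E))^{-1}$. The map $t_0=t\,\mu(\xi/\varpi)$ to $Z$ is regular for $q^{-1}<r<q$. Put $\Omega=\theta(t_0)\in Z(C)$.

\begin{lem}\label{lem:CM}
For all $\alpha\in\Phi$, we have $\nu(\alpha(\Omega))=\langle\alpha,\lambda\rangle$ and $\nu_{r_0}(\alpha(t))=r_0\langle\alpha,\lambda\rangle$. Thus Lemma \ref{lem:conj} applies to $\Omega\in Z(C)$ and to $t\in Z(L)$.
\end{lem}
\begin{proof}
For $\chi\in X^*(Z)$, both $\nu_r(\chi(t_0))$ and its negative are concave on $(q^{-1},q)$. Hence $\nu_r(\chi(t_0))=\langle\chi,\lambda_0+r\lambda_1\rangle$ for some $\lambda_0,\lambda_1\in X_*(Z)_{\bb{R}}$. The equation $t=b\sigma(t)$ reads
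\[
t_0=\mu(\xi)\cdot\sigma(t_0)\cdot(\sigma\mu)(\sigma(\xi)/\varpi)^{-1}.
\]
For $q^{-1}<r<1$ it gives $\lambda_0+r\lambda_1=r\mu+\sigma\lambda_0+qr\sigma\lambda_1$. Thus $\lambda_1=\lambda$ and $\sigma\lambda_0=\lambda_0$. Since $M$ is elliptic, $\lambda_0$ is orthogonal to all roots. Finally $\nu_{r_0}(\xi/\varpi)=0$, and $\nu(\theta f)=\nu_1(f)$ for every unit $f$ of $B$.
\end{proof}

\subsection{An approximation lemma}

The following lemma uses nothing about $\cl{H}$ except that it is a smooth affine group scheme over $O_F$.

\begin{lem}\label{lem:approx}
Suppose that $S$ is strictly totally disconnected. If $c\in\cl{H}(B_a^\circ)$ and $c\equiv1$, then there is $h\in\cl{H}(B^\circ)$ with $h\equiv1$ and $h=c\,\sigma(h)$ in $\cl{H}(B_a^\circ)$.
\end{lem}
\begin{proof}
We begin with an additive statement. If $f\in B_a$ and $\nu_a(f)\geq\varepsilon>0$, there is $y\in B$ of valuation $\geq\varepsilon$ with
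\[
\nu_a(f-y+\sigma y)\geq\varepsilon+1 .
\]
By density and additivity, we may assume that $f=[z]\varpi^i$. If $\nu(z)>0$, take $y=\sum_{j\geq0}[z^{q^j}]\varpi^i$. If $\nu(z)\leq0$, solve $z_0-z_0^q=z$ in $R^\flat$, which is possible by the assumption on $S$, and take $y=[z_0]\varpi^i$. Then $\nu(z_0)\geq\nu(z)/q$, so $\nu_r(y)\geq\nu_a(f)$ for $r\leq qa$. Moreover $[z]-[z_0]+[z_0^q]$ is divisible by $\varpi$, and its Teichm\"uller coefficients have valuation $\geq\nu(z)$ by homogeneity. This gives the required bound.

Choose coordinates on the formal group of $\cl{H}$ over $O_F$. Points $\equiv1$ correspond to tuples of positive valuation, and the group law is addition up to terms of degree $\geq2$. Suppose that $c$ has valuation $\geq\varepsilon$. The additive statement gives a point $y_1$ over $B$ of valuation $\geq\varepsilon$ such that $y_1^{-1}c\,\sigma(y_1)$ has valuation $\geq\min(2\varepsilon,\varepsilon+1)$. Repeating this, we get a convergent product $h=y_1y_2\cdots$ with $h^{-1}c\,\sigma(h)=1$.
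\end{proof}

\subsection{Construction of the affinoid}

The generic fiber of the $p$-adic completion of $U_{\cl{H}}\otimes O_C$ is a closed polydisc of dimension $d$. We embed it in $G/P$ by $u\mapsto\Omega uP$ and call the image $\cl{D}_n$. By Lang's theorem,
\[
\msf{W}=\{w\in\msf{H}_{\ov{k}}\mid w\sigma(w)^{-1}\in\msf{U}\}\to\msf{U},\qquad w\mapsto w\sigma(w)^{-1},
\]
is a finite \'etale $\msf{H}(k)$-torsor. It lifts uniquely to the formal scheme. Let $\cl{W}\to\cl{D}_n$ be the generic fiber of the lift. It is an affinoid with good reduction $\msf{W}$.

\begin{thm}\label{thm:affinoid}
There is an $\msf{H}(k)$-equivariant open immersion $\cl{W}\hookrightarrow\cl{M}_\infty/\Gamma_{n+1}'$ over $G/P$. Let $\cl{W}_\infty=\cl{W}_\infty(n)\subset\cl{M}_\infty$ be the inverse image of $\cl{W}$. A geometric point $g$ of $\cl{M}_\infty$ lies in $\cl{W}_\infty$ if and only if
\begin{equation}\label{eq:crit}
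\per(g)\in\cl{D}_n\quad\text{and}\quad t^{-1}g\in\cl{H}(O_L).
\end{equation}
In that case, its specialization in $\msf{W}$ is the reduction of $t^{-1}g$.
\end{thm}
\begin{proof}
Let $S\to\cl{W}$ be a map from a strictly totally disconnected space. It gives $\exp(u)\in U_{\cl{H}}(R^+)$ and $w\in\msf{H}(R^+/R^{\circ\circ})$ with $w=\exp(\bar u)\sigma(w)$. Lift $u$ along $\theta$ to $\tilde u\in\Lie(U_{\cl{H}})\otimes A$, and put
\[
e=\exp\bigl(\tilde u\,[\varpi^\flat]/\xi\bigr).
\]
Since $\mu$ has weight $-1$ on $U$,
\begin{equation}\label{eq:te}
te=t_0\exp\bigl(\tilde u\,[\varpi^\flat]/\varpi\bigr)\,\mu(\xi/\varpi)^{-1}.
\end{equation}
Hence $te$ trivializes, over the annulus, the modification given by the point $\Omega\exp(u)P$. The points of $\cl{M}_\infty(S)$ with this period are therefore the products $g=teh$, where $h\in G(B)$ satisfies the gluing condition $\sigma(eh)=eh$. This condition reads
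\begin{equation}\label{eq:glue}
h=c\,\sigma(h)\ \text{ in }G(B_a),\qquad c=e^{-1}\sigma(e).
\end{equation}
For $\nu_r$, the function $[\varpi^\flat]/\xi$ reduces to $0$ if $r>1$ and to $-1$ if $r<1$. It follows that $c\in\cl{H}(B_a^\circ)$ and $c\equiv\exp(\bar u)$. Thus $w$ solves the reduction of \eqref{eq:glue}.

The ring $A$ is henselian along the kernel of $A\to R^+/R^{\circ\circ}$, so $w$ lifts to $h_0\in\cl{H}(A)$. Apply Lemma \ref{lem:approx} to $h_0^{-1}c\,\sigma(h_0)$ and multiply the result on the left by $h_0$. We obtain a solution $h\in\cl{H}(B^\circ)$ of \eqref{eq:glue} with $h\equiv w$. Two such solutions differ by a section of $G^{(n)}(F)$ which is $\equiv1$, hence by a section of $\Gamma_{n+1}'$. Another choice of $\tilde u$ multiplies $e$ by an element of $\cl{H}(B^\circ)$ which is $\equiv1$. So the class of $teh$ in $\cl{M}_\infty/\Gamma_{n+1}'$ is independent of all choices.

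This construction is functorial in $S$, so it defines an $\msf{H}(k)$-equivariant map $\cl{W}\to\cl{M}_\infty/\Gamma_{n+1}'$ of spaces \'etale over $G/P$. The group $\msf{H}(k)$ acts transitively on the fibers of the source and freely on the target. Hence the map is injective on geometric points, and it is an open immersion.

At a geometric point, $e$ lies in $\cl{H}(O_L)$ and reduces to $1$, because $r_0>1$. So a point $g=teh$ of $\cl{W}_\infty$ satisfies \eqref{eq:crit}, and $t^{-1}g$ reduces to $w$. Conversely, if $g$ satisfies \eqref{eq:crit}, then $g=g_1i$ with $g_1\in\cl{W}_\infty$ and $i\in G^{(n)}(F)$. We get $i\in G^{(n)}(F)\cap\cl{H}(O_L)=\Gamma_n$, so $g\in\cl{W}_\infty$.
\end{proof}

\subsection{Group actions}

For $\omega\in W_E$, let $z_\omega\in Z(F)$ be the element with $\omega\cdot t=z_\omega t$ in the tower for $Z$.

\begin{prop}\label{prop:action}
The subspace $\cl{W}_\infty$ has the following properties.
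\begin{enumerate}
\item It is stable under $\cl{S}_n$. The elements $i\in\Gamma_n$, $j\in\Gamma_n'$ and $\Delta(m)$ act on $\msf{W}$ by $w\mapsto w\bar\imath^{-1}$, $w\mapsto\bar\jmath w$ and $w\mapsto mwm^{-1}$.
\item If an element of $G(F)$, resp.\ $G_b(F)$, carries some point of $\cl{W}_\infty$ into $\cl{W}_\infty$, then it lies in $I$, resp.\ $I_b$.
\item For $\omega\in W_E$, we have $\omega\cdot\cl{W}_\infty=z_\omega\cl{W}_\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We use \eqref{eq:crit}. The claim for $i$ is clear. So is the claim for $\Delta(m)$, since $m$ commutes with $t$ and $\Omega$ and normalizes $\cl{H}$ and $U$. By Lemma \ref{lem:conj} (1), both $\Omega^{-1}j\Omega$ and $t^{-1}jt$ are integral points of $\cl{H}$ with reduction $\bar\jmath$. For an integral geometric point $u$ of $U_{\cl{H}}$, the product $\Omega^{-1}j\Omega\,u$ reduces into $\bar\jmath\,\msf{U}=\msf{U}\bar\jmath$. It thus lies in the big cell, for an order adapted to $UP$, and so $j\cl{D}_n\subset\cl{D}_n$. Now use $t^{-1}jg=(t^{-1}jt)(t^{-1}g)$.

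(2) If $g$ and $gi^{-1}$ lie in $\cl{W}_\infty$, then $i\in\cl{H}(O_L)$, so $i\in\Gamma_n$. If $g$ and $jg$ do, then $t^{-1}jt\in\cl{H}(O_L)$, so $j\in\Gamma_n'$ by Lemma \ref{lem:conj} (2).

(3) By \eqref{eq:te}, the first condition in \eqref{eq:crit} says that
\[
t^{-1}g\in\exp\bigl(\varpi\xi^{-1}\Lie(U_{\cl{H}})\otimes A\bigr)\,G(\BdRp).
\]
So both conditions on $t^{-1}g$ depend only on the ideal $\xi A$, the valuation $\nu_{r_0}$ and the $O_E$-schemes $U_{\cl{H}}\subset\cl{H}$. The element $\omega$ does not change $g$. It composes the structure map $C^\flat\to R^\flat$ with $\omega$ and with the power of Frobenius that makes $\omega$ linear over $\ov{k}$. This replaces $t$ by $z_\omega^{-1}t$, and it moves $\xi A$ and $\nu_{r_0}$ by one and the same power of $\sigma^{[E:F]}$. The latter move does not affect the conditions, because $t^{-1}g$ is $\sigma$-invariant.
\end{proof}

\section{Cohomology of the reduction}\label{sec:coh}

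In this section, we prove the following statement. The group $\cl{S}_n$ acts on $\tau$ and $\tau_b$ through its two projections.

\begin{prop}\label{prop:coh}
The natural map
\[
(H_c^*(\msf{W})\otimes\tau\otimes\tau_b^\vee)^{\cl{S}_n}\to(H^*(\msf{W})\otimes\tau\otimes\tau_b^\vee)^{\cl{S}_n}
\]
is an isomorphism of one-dimensional spaces, placed in degree $d$.
\end{prop}

Two observations are used at all depths. First, on a smooth affine variety, a direct summand on which $H_c^*\to H^*$ is an isomorphism lies in the middle degree, by Artin vanishing. Second, \eqref{eq:dec} gives a homomorphism
\[
\Theta\colon\msf{N}\xrightarrow{\sigma}\sigma(\msf{N})\to\sigma(\msf{N})/\msf{U}=\msf{N}_0\subset\msf{N}.
\]
It is nilpotent, because every $\sigma$-orbit of roots leaves $N$. Hence for $c\in\msf{N}$,
\begin{equation}\label{eq:solve}
y=\Theta(y)\,c\quad\text{has the unique solution}\quad y=\cdots\Theta^2(c)\,\Theta(c)\,c\ \text{ in }\msf{N},
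\end{equation}
and $y\in\msf{N}_0$ if $c\in\msf{N}_0$. The same holds for $\ov{\Theta}\colon\ov{\msf{N}}\to\sigma(\ov{\msf{N}})/\msf{U}'=\ov{\msf{N}}_0$.

\subsection{Depth zero}

\begin{proof}[Proof of Proposition \ref{prop:coh} for $n=0$]
We have $\msf{N}\sigma(\msf{N})=\msf{N}\msf{U}$. If $w\sigma(w)^{-1}\in c\,\msf{U}$ with $c\in\msf{N}$, and $y\in\msf{N}$, then $yw\sigma(yw)^{-1}\in yc\,\Theta(y)^{-1}\msf{U}$. By \eqref{eq:solve}, exactly one $y$ gives $yw\in\msf{W}$, and it depends algebraically on $w$. So $w\mapsto w^{-1}\msf{N}$ is a $\msf{G}(k)\times\msf{M}(k)$-equivariant isomorphism $\msf{W}\cong\msf{Y}$.

Let $\msf{Y}_{\msf{M}}$ be a Deligne-Lusztig variety for $\msf{S}\subset\msf{M}$. Then $(\msf{Y}\times\msf{Y}_{\msf{M}})/\msf{M}(k)$ is one for $\msf{S}\subset\msf{G}$ \cite{Lus76}. For both varieties, $H_c^*\to H^*$ is an isomorphism on the eigenspace of a nonsingular character \cite[Theorem 9.8]{DL76}. By the K\"unneth formula, it is an isomorphism on $H_?^*(\msf{Y})\otimes_{\msf{M}(k)}\rho^\vee$, and likewise for $\rho$. These spaces therefore lie in degree $d$. Lefschetz numbers are integers, so Deligne-Lusztig induction commutes with duality, and $H_c^d(\msf{Y})\otimes_{\msf{M}(k)}\rho^\vee\cong\tau^\vee$. We conclude by Schur's lemma.
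\end{proof}

\subsection{Pairing with the opposite variety}

From now on $n\geq1$. Only the cohomology of $\msf{W}/\Ker(X)(k)$ contributes to Proposition \ref{prop:coh}. In the rest of this section we therefore replace $\msf{H}$ by $\msf{H}/\Ker(X)$, and $\msf{W}$ by the corresponding Lang torsor. Then $\msf{M}_n$ becomes a central subgroup $\bb{G}_a$ fixed by $\msf{M}(k)$. By the assumptions on $X$, the $\bb{G}_a$-component of the Lie bracket pairs the root spaces of $\alpha$ and $-\alpha$ perfectly, and it vanishes on all other pairs of root spaces.

Let $\gamma\in\msf{M}(k)$ be semisimple, possibly trivial. A superscript $\gamma$ denotes fixed points. In this subsection $\psi$ is any nontrivial character of $k=\bb{G}_a(k)$, and $[\psi]$ denotes its eigenspace.

\begin{lem}\label{lem:SvN}
The group $\msf{H}^\gamma(k)$ has a unique irreducible representation on which $k$ acts by $\psi$. Its dimension is $|\msf{H}^\gamma(k)/k|^{1/2}$.
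\end{lem}
\begin{proof}
Let $h\in\msf{H}^\gamma(k)-k$. For the Moy-Prasad filtration at $x_n$, it has a nonzero leading term in some $(\msf{m}^\perp_{x_n,r})^\gamma$ with $|r-n/2|<1/2$. By \eqref{eq:depth}, its commutator with an element of depth $n-r$ lies in $k$, and it is given by the Lie bracket of the leading terms. Since $\gamma$ has order prime to $p$, the pairing between $(\msf{m}^\perp_{x_n,r})^\gamma$ and $(\msf{m}^\perp_{x_n,n-r})^\gamma$ is perfect, and every vector of the second space lifts to $\msf{H}^\gamma(k)$. Hence $h$ is conjugate to $hz$ for all $z\in k$. An irreducible character lying over $\psi$ thus vanishes outside $k$, and the orthogonality relations give the claim.
\end{proof}

\begin{prop}\label{prop:clean}
The map $H_c^*(\msf{W}^\gamma)[\psi]\to H^*(\msf{W}^\gamma)[\psi]$ is an isomorphism. Both sides are irreducible representations of $\msf{H}^\gamma(k)$, placed in degree $\dim\msf{U}^\gamma$.
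\end{prop}
\begin{proof}
Define $\msf{W}'$ like $\msf{W}$, with $\msf{U}'$ in place of $\msf{U}$, and put
\[
\Sigma=\{(y,u,u')\in\msf{H}\times\msf{U}\times\msf{U}'\mid y=u\,\sigma(y)\,u'^{-1}\}.
\]
The map $\msf{W}\times\msf{W}'\to\Sigma$ sending $(w,w')$ to $(ww'^{-1},w\sigma(w)^{-1},w'\sigma(w')^{-1})$ is the pullback of $\msf{W}\to\msf{U}$. Hence $\Sigma=(\msf{W}\times\msf{W}')/\msf{H}(k)$. In the same way $\Sigma^\gamma=(\msf{W}^\gamma\times\msf{W}'^\gamma)/\msf{H}^\gamma(k)$.

We compute $\Sigma$ by comparing two big cells, each equal to $\msf{H}$:
\[
\msf{N}\cdot\bb{G}_a\cdot\ov{\msf{N}}=\msf{N}_0\msf{U}'\cdot\bb{G}_a\cdot\msf{U}\ov{\msf{N}}_0,\qquad
\sigma(\msf{N})\cdot\bb{G}_a\cdot\sigma(\ov{\msf{N}})=\msf{U}\msf{N}_0\cdot\bb{G}_a\cdot\ov{\msf{N}}_0\msf{U}'.
\]
Write $y=y_+v'\,z\,v\,y_-$ in the first. Write $v'v\in\msf{U}\,c_+\,\beta\,c_-\,\msf{U}'$ in the second, where $c_+$, $\beta$ and $c_-$ are functions of $(v',v)$. Then
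\[
y\in\msf{U}\cdot y_+c_+\cdot(z+\beta)\cdot c_-y_-\cdot\msf{U}',\qquad
\sigma(y)\in\msf{U}\cdot\Theta(y_+v')\cdot z^q\cdot\ov{\Theta}(vy_-)\cdot\msf{U}'.
\]
So $u$ and $u'$ are determined by $y$, and $\Sigma$ is defined by the equations
\[
y_+c_+=\Theta(y_+)\Theta(v'),\qquad z^q-z=\beta(v',v),\qquad c_-y_-=\ov{\Theta}(v)\ov{\Theta}(y_-).
\]
By \eqref{eq:solve}, applied to $y_+$ and $y_-^{-1}$, the outer equations express $y_\pm$ as functions of $(v',v)$. Thus, equivariantly for $\gamma$ and for $k$ acting on the factor $\msf{W}$,
\begin{equation}\label{eq:Sigma}
\Sigma\cong\{(v',v,z)\in\msf{U}'\times\msf{U}\times\bb{G}_a\mid z^q-z=\beta(v',v)\}.
\end{equation}

We claim that $\beta$ is a perfect bilinear pairing. Lift $\ov{k}$-points $v$ and $v'$ to $\exp(\varpi^iY)$ and $\exp(\varpi^{n-i}Y')$, where $i$ is the value of $f_n$ on $U$ and $Y,Y'\in\Lie(\cl{G})\otimes O_{\breve F}$. The $M$-component in the big cell $\sigma(N)M\sigma(\ov{N})$ is unchanged by conjugation by $\mu(\varpi^i)$ and by left multiplication by $U$. So $\beta(v',v)$ is the image under $X$ of the $M$-component of
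\[
\exp(-Y)\exp(\varpi^nY')\exp(Y)\in G(\breve F)_{x,n}.
\]
The class of this element modulo $G(\breve F)_{x,n+}$ is $\varpi^n\Ad(\exp(-Y))Y'$, whose part of $\mu$-weight zero is $\varpi^n[Y',Y]$. Hence $\beta$ is the $\bb{G}_a$-component of the Lie bracket, which proves the claim. The pairing remains perfect on $\gamma$-fixed vectors.

The Fourier transforms defined with $!$ and with $*$ agree \cite[Th\'eor\`eme 1.3.1.1]{Lau87}, and they take the constant sheaf to a skyscraper of rank one. So \eqref{eq:Sigma} shows that $H_c^*(\Sigma^\gamma)[\psi]\to H^*(\Sigma^\gamma)[\psi]$ is an isomorphism of one-dimensional spaces. Let $\eta$ be the representation in Lemma \ref{lem:SvN}, and write
\[
H_?^*(\msf{W}^\gamma)[\psi]=\eta\otimes Q_?,\qquad H_?^*(\msf{W}'^\gamma)[\psi^{-1}]=\eta^\vee\otimes Q'_?
\]
with graded vector spaces $Q_?$ and $Q'_?$. By the K\"unneth formula, $H_?^*(\Sigma^\gamma)[\psi]=Q_?\otimes Q'_?$, compatibly with forgetting supports. Hence $Q_c\to Q$ is an isomorphism of one-dimensional spaces. The degree follows because $\msf{W}^\gamma$ is finite \'etale over $\msf{U}^\gamma$.
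\end{proof}

\subsection{The action of $\msf{M}(k)$}

Let $\eta=\kappa$ for even $n$ and $\eta=\kappa^\vee$ for odd $n$. This is the factor of $\tau\otimes\tau_b^\vee$ on which $\Gamma_n$ acts. Let $V\subset H_c^d(\msf{W})$ be the subspace on which $k$ acts as on $\eta^\vee$.

\begin{prop}\label{prop:trace}
We have $V\cong\eta^\vee$ as representations of $\msf{H}(k)\rtimes\msf{M}(k)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:SvN}, Proposition \ref{prop:clean} and \eqref{eq:dim}, the two sides are isomorphic and irreducible under $\msf{H}(k)$. Hence $V\cong\eta^\vee\otimes\epsilon$ for a character $\epsilon$ of $\msf{M}(k)$. We show that $\epsilon$ is trivial on semisimple and on unipotent elements. We use the formula $\tr(su\mid H_c^*(\msf{W}))=\tr(u\mid H_c^*(\msf{W}^s))$ for alternating traces, valid for commuting automorphisms $s$ of order prime to $p$ and $u$ of $p$-power order \cite[Theorem 3.2]{DL76}. Averaging over $k$ shows that it holds on each eigenspace of $k$.

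Let $\gamma$ be semisimple. By Proposition \ref{prop:clean}, $\tr(\gamma\mid V)$ is a nonzero integer of sign $(-1)^{d-\dim\msf{U}^\gamma}$. In the induced representation $\kappa$, every $\gamma$-stable coset has a $\gamma$-fixed representative, because $\msf{H}(k)$ is a $p$-group. So by \eqref{eq:kappa}, $\tr(\gamma\mid\eta^\vee)$ is a nonzero real number of sign $(-1)^{d_\gamma}$. Since $\epsilon(\gamma)$ is a root of unity, it suffices to compare the signs. We have
\[
d-\dim\msf{U}^\gamma=\sum_O e_O\,c_\gamma(O),
\]
where $O$ runs over the $\sigma$-orbits of nonzero weights of $Z$ in $\Lie(\msf{G})_{\ov{k}}$, and $e_O$ counts the weights in $O$ of $\mu$-weight $-1$. By Lemma \ref{lem:roots}, going once around $O$ we pass between $N$ and $\ov{N}$ exactly $2e_O$ times. If $O\neq-O$, then $O$ and $-O$ contribute equally, as their weight spaces are dual. If $O=-O$, going halfway around leads from a weight to its negative, so $e_O$ is odd. Such an orbit has depth $n/2$ by \eqref{eq:depth}, so it occurs in \eqref{eq:kappa}. Therefore $d-\dim\msf{U}^\gamma\equiv d_\gamma\pmod 2$, and $\epsilon(\gamma)=1$.

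Let $\gamma$ be unipotent. Put $m=q^{[E:F]}-1$, so that $m\lambda\in X_*(Z)$. Take a primitive $m$-th root of unity $\zeta\in\ov{k}$ and put $s=(m\lambda)(\zeta)$. Then $\sigma(s)=(m\lambda-m\mu)(\zeta)=s$, so $s$ is a central semisimple element of $\msf{M}(k)$. For $\alpha\notin\Phi_M$ we have $\alpha(s)\neq1$, because $\langle\alpha,\lambda\rangle\notin\bb{Z}$. Thus $\msf{H}^s=\bb{G}_a$ and $\msf{W}^s=k$, and
\[
\tr(s\gamma\mid V)=(-1)^d=\tr(s\mid V).
\]
As $s$ is a power of $s\gamma$, both elements fix only the trivial coset in $\kappa$ and only the zero vector in $\msf{m}^\perp_{x_n,n/2}$. By \eqref{eq:kappa}, they have the same nonzero trace on $\eta^\vee$. Hence $\epsilon(s\gamma)=\epsilon(s)$, and $\epsilon(\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh} for $n\geq1$]
By Propositions \ref{prop:clean} and \ref{prop:trace}, the map in question becomes an isomorphism if we take invariants under $\Gamma_n$ only. Both sides are then $\rho\otimes\rho^\vee$ in degree $d$, with the diagonal action of $\Delta(M(F)_x)$. The group $\cl{S}_n$ is generated by $\Gamma_n$, $\Delta(M(F)_x)$ and $\Gamma_{n+1}$, and the last group acts trivially. We conclude by Schur's lemma.
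\end{proof}

\section{Application to Hecke operators}\label{sec:hecke}

In this section, we deduce Theorem \ref{thm:main}. Put $\cl{U}(n)=\cl{W}_\infty/I$. By Proposition \ref{prop:action} (2), it is a quasicompact open subspace of $\cl{M}_K$ for every open subgroup $K\supset I$ of $G(F)$. Since $Z(F)\subset M(F)_x$, parts (1) and (3) show that $\cl{U}(n)\subset\cl{M}_J$ is stable under $J_b\times W_E$.

Let $\cl{L}_\tau$ be the local system on $\cl{M}_J$ defined by $\tau$. By the definition of the Hecke operator and base change \cite[IX.3]{FS24},
\begin{equation}\label{eq:hecke}
i_b^*T_{-\mu}i_{1!}(\pi)\cong R\Gamma_c(\cl{M}_J,\cl{L}_\tau)(\tfrac d2)[d],
\end{equation}
where the right side is the colimit over quasicompact open subspaces. Here $\cl{L}_\tau$ has finite monodromy, although $J$ need not be compact. Indeed, let $J^0=I\,M(F)_{x,0}$ and let $D$ be the maximal split torus quotient of $G$. The tower for $D$ gives a locally constant equivariant map $\cl{M}_{J^0}\to D(F)/D(O_F)$. The group $J/J^0=A_G(F)/A_G(O_F)$ acts freely on the target, so $\cl{M}_{J^0}\to\cl{M}_J$ has a section.

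\begin{prop}\label{prop:ball}
The map $H_c^*(\cl{U}(n),\cl{L}_\tau)\to H^*(\cl{U}(n),\cl{L}_\tau)$ is an isomorphism on $\tau_b$-isotypic parts. These consist of one copy of $\tau_b$, in degree $d$.
\end{prop}
\begin{proof}
For a smooth affine formal scheme over $O_C$, the special and generic fibers have the same $H_c^*$ and $H^*$. The identification is functorial and compatible with forgetting supports (\cite[Theorem 3.5.13]{Hub96}, \cite[Section 2]{Mie16}). Automorphisms of $\cl{W}$ extend to its smooth model, which is given by the power-bounded functions. Hence $H_?^*(\cl{W})=H_?^*(\msf{W})$ as representations of $\cl{S}_n$.

Let $H_?^*(\cl{W}_\infty)$ be the colimit of $H_?^*(\cl{W}_\infty/K)$ over the open pro-$p$ subgroups $K\subset I$. We claim that its $\Gamma'_{n+1}$-invariants are $H_?^*(\cl{W})$. This is clear for even $n$. For odd $n$, we have
\[
H_?^*(\cl{W}_\infty/K)^{\Gamma'_{n+1}}=H_?^*(\cl{W})^K .
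\]
Indeed, with coefficients $\bb{Z}/\ell^i$, both sides are the invariants of the pro-$p$ group $K\times\Gamma'_{n+1}$ in the cohomology of the diamond $\cl{W}_\infty$, and we pass to the limit over $i$. Small $K$ act trivially on $\msf{W}$, so the claim follows.

The projection $\cl{S}_n\to J_b$ is surjective with kernel $I$, and $\Gamma'_{n+1}$ acts trivially on $\tau\otimes\tau_b^\vee$. Therefore
\[
\Hom_{J_b}\bigl(\tau_b,H_?^*(\cl{U}(n),\cl{L}_\tau)\bigr)=(H_?^*(\cl{W}_\infty)\otimes\tau\otimes\tau_b^\vee)^{\cl{S}_n}=(H_?^*(\msf{W})\otimes\tau\otimes\tau_b^\vee)^{\cl{S}_n},
\]
and Proposition \ref{prop:coh} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $W_E$ acts on the copy of $\tau_b$ in $H_c^d(\cl{U}(n),\cl{L}_\tau)(\tfrac d2)$ and commutes with $J_b$. So it acts by a continuous character $\xi_E$, which is smooth because $O_E^\times$ has an open pro-$p$ subgroup. By Proposition \ref{prop:ball}, the composition
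\[
H_c^d(\cl{U}(n),\cl{L}_\tau)\to H_c^d(\cl{M}_J,\cl{L}_\tau)\to H^d(\cl{U}(n),\cl{L}_\tau)
\]
is injective on that copy, and hence so is the first arrow. By \eqref{eq:hecke} and Frobenius reciprocity, we get a nonzero equivariant map $\pi_b\boxtimes\xi_E\to H^0(i_b^*T_{-\mu}i_{1!}(\pi))$. It is injective because $\pi_b$ is irreducible.

Excursion operators commute with Hecke operators, and on the basic stratum $b$ they are those of $G_b$ \cite[IX.5, IX.7]{FS24}. They thus act on $\pi_b$ by the same scalars as on $\pi$, which means that $\varphi_\pi^\FS=\varphi_{\pi_b}^\FS$.
\end{proof}

\section{Special open balls}\label{sec:balls}

In this section, we show that $\cl{U}(n)$ has all the properties listed in \cite[Theorem 7.1]{Tak26a}. What remains is to understand the second period map and to compare consecutive depths.

\begin{lem}\label{lem:second}
Let $n\geq1$, and let $\per'\colon\cl{M}_\infty\to G/P'$ be the period map used at depth $n-1$, so that $P'=G^{\mu\leq0}$ in the convention of depth $n$.
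\begin{enumerate}
\item The image $\per'(\cl{W}_\infty(n))$ is the polydisc $\cl{D}_n'$ of integral points of $U'_{\cl{H}}$.
\item We have $\cl{W}_\infty(n)\subset\cl{W}_\infty(n-1)$, and at depth $n-1$ all points of $\cl{W}_\infty(n)$ specialize to $1$. The stabilizer in $\cl{S}_{n-1}$ of this point $1$ is $\cl{S}_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g=teh$ be a geometric point of $\cl{W}_\infty(n)$, with $h\equiv w$. By \eqref{eq:te}, $\per'(g)=\theta(h)^{-1}P'$. The integral point $\theta(h)$ of $\cl{H}$ lifts $w$ and lies in the big cell $UN_0M\ov{N}_0U'$. So $\per'(g)=v'^{-1}P'$, where $v'\in U'_{\cl{H}}$ lifts the $\msf{U}'$-component of $w$.

The image is thus a nonempty quasicompact open subset of the connected space $\cl{D}_n'$. It suffices to show that it is stable under specialization. Take a geometric point $\Spa(K,K^+)\to\cl{D}_n'$ whose rank one point lifts to $g\in\cl{W}_\infty(K,O_K)$. Then $g$ is also a point of $\cl{M}_\infty(K,K^+)$. Let $w$ be its specialization, with root coordinates $w_\alpha\in O_K/K^{\circ\circ}$ in the big cell above. Call an element integral if it lies in the valuation ring $K^+/K^{\circ\circ}$. We know that $w_\alpha$ is integral for $\alpha$ in $U'$. If $\alpha\notin\Phi_M$ is not in $U$, then $\sigma(w)\in\msf{U}w$ gives
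\[
w_\alpha=c_\alpha w_{\sigma^{-1}\alpha}^q+(\text{a polynomial over $\ov{k}$ in the $w_\beta$ with $\delta_\beta<\delta_\alpha$}),\qquad c_\alpha\in\ov{k}^\times,
\]
because commutators increase the depth. The roots of $U$ and $U'$ alternate along each $\sigma$-orbit. By induction on $\delta_\alpha$, all $w_\alpha$ with $\alpha\notin\Phi_M$ are integral. Since $\msf{U}$ embeds in $\msf{H}/\msf{M}_n$, the point $w\sigma(w)^{-1}$ is integral. So $\per(g)\in\cl{D}_n(K,K^+)$, and $g\in\cl{W}_\infty(K,K^+)$ by \eqref{eq:crit}.

(2) We now use the convention of depth $n-1$. A point of $\cl{W}_\infty(n)$ has the form $g=ht$ with $h\in\cl{H}_n(O_L)$. By (1), its period is $uP$ with $u$ an integral point of $U_{\cl{H}_n}$. By Lemma \ref{lem:conj} (1), both $\Omega^{-1}u\Omega$ and $t^{-1}g=t^{-1}ht$ are integral points of $\cl{H}_{n-1}$ with reduction $1$. Theorem \ref{thm:affinoid} gives the first assertion.

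Let $i\in\Gamma_{n-1}$ and $j\in\Gamma'_{n-1}$. By Proposition \ref{prop:action} (1), the product of $i$, $j$ and an element of $\Delta(M(F)_x)$ fixes $1$ exactly when $\bar\imath=\bar\jmath$. This means that $i\in\Gamma_n'm$ and $j\in\Gamma_nm$ for some $m\in M(F)_{x,n-1}$, which gives the second assertion.
\end{proof}

Let $\pi_\GM$ be the $G(F)$-invariant period map, and put $J_b^0=I_b\,M(F)_{x,0}$. Let $x_\CM$ be the image of $t$ in $\cl{M}_{\cl{G}(O_F)}$.

\begin{thm}\label{thm:balls}
For every $n\geq0$, the open subspace $\cl{U}(n)\subset\cl{M}_{\cl{G}(O_F)}$ is defined over $\breve F$, and $\pi_\GM$ maps it isomorphically onto a polydisc. Moreover, the following hold.
\begin{enumerate}
\item $\cl{U}(n)$ is stable under $J_b^0$ and $\Delta(M(F)_x)$, and it is disjoint from $j\cdot\cl{U}(n)$ for $j\in G_b(F)-J_b^0$. The Weil descent datum moves $\cl{U}(n)$ and $x_\CM$ by the same element of $Z(F)$.
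\item $\pi_\GM$ is an open immersion on the union of the $G_b(F)_{x_b,0}$-translates of $\cl{U}(n)$.
\item $x_\CM$ is $\breve F$-rational, and it is the only point of $\cl{U}(n)$ coming from the tower for $M$. A unique section $\cl{U}(n)\to\cl{M}_{J^0}$ takes $x_\CM$ to the image of $t$, and the image of this section is stable under $J_b^0$.
\item On $\tau_b$-isotypic parts, $R\Gamma_c(\cl{U}(n),\cl{L}_\tau)\to R\Gamma(\cl{U}(n),\cl{L}_\tau)$ is an isomorphism, and both sides are $\tau_b[-d]$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:action} (2), $\pi_\GM$ is an open immersion on $\cl{U}(n)$. Its image is $\cl{D}_n$ for even $n$, and $\cl{D}_n'$ for odd $n$ by Lemma \ref{lem:second} (1). The inertia group preserves the Gauss valuations, so it has $z_\omega\in M(F)_{x,0}$. By Proposition \ref{prop:action}, the copies of $\cl{U}(n)$ in $\cl{M}_{\cl{G}(O_F)}$ and $\cl{M}_{J^0}$, and the images of $t$, are stable under inertia. They therefore descend to $\breve F$.

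In (1), only disjointness is not contained in Proposition \ref{prop:action}. Suppose that $j\cdot\cl{U}(n)$ meets $\cl{U}(n)$. Then some $(i,j)$ with $i\in\cl{G}(O_F)$ carries a point of $\cl{W}_\infty(n)$ into $\cl{W}_\infty(n)$. Since $\cl{W}_\infty(n)\subset\cl{W}_\infty(0)$, Proposition \ref{prop:action} at depth zero gives $(i,j)\in\cl{S}_0$. By Lemma \ref{lem:second} (2) and induction, $(i,j)\in\cl{S}_n$. As $i\in\cl{G}(O_F)$, this forces $j\in J_b^0$.

The translates in (2) lie in $\cl{U}(0)$, because $G_b(F)_{x_b,0}=\Gamma_0'$. In (3), all points coming from $M$ have the same period, so only one lies in $\cl{U}(n)$. The section is the embedding of $\cl{W}_\infty/I$ in $\cl{M}_{J^0}$, and it is unique because $\cl{U}(n)$ is connected. Its image is stable by Proposition \ref{prop:action} (1). Finally, (4) is Proposition \ref{prop:ball}.
\end{proof}

\begin{rmk}
By Proposition \ref{prop:action}, the stack $[\cl{W}_\infty/\cl{S}_n]$ is a $W_E$-stable open substack of both $[\cl{M}_\infty/(J\times G_b(F))]$ and $[\cl{M}_\infty/(G(F)\times J_b)]$. Together with Proposition \ref{prop:ball}, this gives special open neighborhoods in the sense of \cite[Section 2.2]{Tak26a}.
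\end{rmk}

\begin{thebibliography}{Tak26b}
\footnotesize

\bibitem[BW16]{BW16} M. Boyarchenko and J. Weinstein, \emph{Maximal varieties and the local Langlands correspondence for $GL(n)$}, J. Amer. Math. Soc. \textbf{29} (2016), 177--236.

\bibitem[CF26]{CF26} S. Cotner and T. Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem[DL76]{DL76} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[FF18]{FF18} L. Fargues and J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[FKS23]{FKS23} J. Fintzen, T. Kaletha and L. Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023), 2241--2301.

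\bibitem[FS24]{FS24} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Hub96]{Hub96} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Mathematics E30, Vieweg, 1996.

\bibitem[Kal19]{Kal19} T. Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019), 1071--1170.

\bibitem[KL15]{KL15} K. S. Kedlaya and R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque \textbf{371} (2015).

\bibitem[Lau87]{Lau87} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem[Lus76]{Lus76} G. Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. \textbf{34} (1976), 201--213.

\bibitem[Mie16]{Mie16} Y. Mieda, \emph{Geometric approach to the explicit local Langlands correspondence}, arXiv:1605.00511.

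\bibitem[SW20]{SW20} P. Scholze and J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. \textbf{207}, Princeton Univ. Press, 2020.

\bibitem[Tak25]{Tak25} Y. Takaya, \emph{On depth-zero integral models of local Shimura varieties}, arXiv:2505.10000.

\bibitem[Tak26a]{Tak26a} Y. Takaya, \emph{Geometry around unramified CM points}, arXiv:2609.24667.

\bibitem[Tak26b]{Tak26b} Y. Takaya, \emph{Characteristic-free approaches around Yu's construction}, arXiv:2605.03638.

\bibitem[Tsu16]{Tsu16} T. Tsushima, \emph{On non-abelian Lubin-Tate theory for $GL(2)$ in the odd equal characteristic case}, arXiv:1604.08857.

\bibitem[Yos10]{Yos10} T. Yoshida, \emph{On non-abelian Lubin-Tate theory via vanishing cycles}, Adv. Stud. Pure Math. \textbf{58} (2010), 361--402.

\bibitem[Yu01]{Yu01} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

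\bibitem[Yu15]{Yu15} J.-K. Yu, \emph{Smooth models associated to concave functions in Bruhat-Tits theory}, in Autour des sch\'emas en groupes III, Panor. Synth\`eses \textbf{47} (2015), 227--258.

\end{thebibliography}

\end{document}
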